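\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,algorithm,algpseudocode}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\var}{{\rm var}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bfseries Pooled Monte Carlo: Doubly intractable posteriors\\ at the cost of one simulation per draw}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent When a likelihood has an intractable normalising constant, the cost of Bayesian computation lies in simulations from the model. The exchange algorithm uses one simulation per iteration, but can be much less efficient than the ideal Metropolis-Hastings chain. Its noisy version approaches the ideal chain, but is biased and uses many simulations per iteration. We remove this trade-off with a pooled exchange algorithm, which is exact and uses one simulation per iteration. For a large pool, its asymptotic variance is essentially at most that of the ideal chain plus an explicit term. For every Gibbs random field with a log-concave prior on a bounded set, the total can be made at most $3+\eps$ times the variance under independent sampling. We then find the optimal price of a draw: $(1+\eps)n$ simulations yield $n$ points that are jointly within $\eps$ of independent posterior draws, and the constant $1$ cannot be lowered. These constants do not depend on the graph, the temperature or the number of parameters. For a fixed number of parameters, the set-up cost is polynomial in the size of the model.

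\paragraph{Keywords and Phrases:} Exchange algorithm; Gibbs random fields; asymptotic variance; simulation complexity; log-concavity.
\end{abstract}

\section{Introduction}

Many models in spatial statistics and network analysis have a likelihood $q_\theta(y)/Z(\theta)$ in which $q_\theta$ is easy to evaluate and $Z(\theta)$ is not. The Ising model and the exponential random graph model are the standard examples. The posterior is then called doubly intractable, because even the Metropolis-Hastings ratio is unavailable. It is often possible to simulate from the model, but this is expensive, so the number of simulations is the natural measure of cost. Haran \textit{et al.}~\cite{HKP} give a recent survey. Simulations have mainly been spent in three ways.
\begin{enumerate}
\item One per iteration. The methods of M{\o}ller \textit{et al.}~\cite{Moller} and Murray \textit{et al.}~\cite{Murray} are exact. However, the exchange algorithm of~\cite{Murray} never has a smaller asymptotic variance than the ideal chain; see Wang~\cite{Wang}.
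\item Many per iteration. The noisy exchange algorithm of Alquier \textit{et al.}~\cite{AFEB} averages $N$ simulations. This introduces a bias, which perturbation theory can bound \cite{AFEB,RS}. Andrieu \textit{et al.}~\cite{MHAAR} obtain an exact version, still with $N$ simulations per iteration.
\item By reuse. Stored simulations provide an approximation to $Z$, which is either computed in advance~\cite{BFM} or refined during the run \cite{ALR,Liang,HR}. The posterior is in general recovered only as the approximation becomes perfect.
\end{enumerate}
Alquier \textit{et al.}~\cite{AFEB} end by asking about asymptotic variance, and about when a gain in efficiency justifies a bias. Behind this lies a more basic question: how many simulations does an effective posterior draw really need? For Gibbs random fields with log-concave priors, we show that the long-run answer is one.

In Section~\ref{sec:pool} we describe an exact algorithm whose acceptance ratio uses $N+1$ auxiliary variables, only one of which is new, and we bound its asymptotic variance for a general model. In Section~\ref{sec:gibbs} we show that, for Gibbs random fields, simulations from the model carry at least as much information as draws from the posterior. This gives our two main results. The pooled chain is within a factor $3+\eps$ of independent sampling (Theorem~\ref{thm:three}), and nearly independent draws can be made at a price of $1+\eps$ simulations each (Theorem~\ref{thm:one}). We know of no earlier bound on this price by an absolute constant. In Section~\ref{sec:lower} we prove that the constant $1$ is optimal, and that the exchange algorithm can lose a factor proportional to the number of parameters, whatever its proposal. All proofs are in Appendix~\ref{sec:proofs}.

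\section{Pooled MCMC algorithms}
\label{sec:pool}

Let $q_\theta>0$ be an unnormalised density with respect to a measure $\mu$, and let $F_\theta=q_\theta\mu/Z(\theta)$. A \emph{simulation} is an exact draw from $F_\theta$ at a chosen $\theta$. The prior density $p$ is positive on $\Theta\subset\mathbb{R}^d$. Given data $y$, the posterior is
$$\pi(\theta)\propto p_y(\theta)/Z(\theta),\qquad p_y(\theta):=p(\theta)q_\theta(y).$$
We write $F_\theta b=\int b\,\dd F_\theta$, and similarly for other measures. For a proposal density $h(\cdot|\theta)$ on $\Theta$, let $P$ be the ideal Metropolis-Hastings kernel for $\pi$.

The Dirichlet form of a reversible kernel $P$ is $\cE_P(u)=\langle u,(I-P)u\rangle$. The kernel has spectral gap at least $\gamma$ if $\cE_P(u)\geq\gamma\Var(u)$ for all $u$. In that case, ergodic averages of a centred $f\in L^2$ along the stationary chain satisfy a central limit theorem~\cite{KV}, with asymptotic variance $\var(f,P)$ given by
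\begin{equation}
\label{eq:var}
\var(f,P)+\|f\|^2=2\langle f,(I-P)^{-1}f\rangle=2\sup_u\frac{\langle f,u\rangle^2}{\cE_P(u)}.
\end{equation}

\subsection{Pooled exchange algorithm}

Fix a known function $g>0$ with $\mu(g)<\infty$, and put $G=g\mu/\mu(g)$. The constant $\mu(g)$ is never needed. Fix also a $G$-reversible kernel $R$ that costs one simulation; we construct one in Section~\ref{sec:pilot}. The state of the chain consists of $\theta$ and an unordered pool $\bx=(x_1,\dots,x_N)$ of auxiliary variables.

\begin{algorithm}[h]
\caption{Pooled exchange algorithm (one iteration)}
\label{alg:pool}
\begin{algorithmic}
\State With probability $\eta$, choose $i$ uniformly and replace $x_i$ by a draw from $R(x_i,\cdot)$.
\State Otherwise:
\State \quad Draw $\theta'\sim h(\cdot|\theta)$ and $x_0\sim F_{\theta'}$. Put $\hat Z(t)=\sum_{i=0}^N q_t(x_i)/g(x_i)$.
\State \quad Set $(\theta^+,\theta^-)=(\theta',\theta)$ with probability
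$\min\left(1,\dfrac{p_y(\theta')h(\theta|\theta')\hat Z(\theta)}{p_y(\theta)h(\theta'|\theta)\hat Z(\theta')}\right)$,
\State \quad and $(\theta^+,\theta^-)=(\theta,\theta')$ if not.
\State \quad Delete one of $x_0,\dots,x_N$, choosing $x_k$ with probability proportional to $q_{\theta^-}(x_k)/g(x_k)$.
\State \quad Return $\theta^+$ and the remaining $N$ points.
\end{algorithmic}
\end{algorithm}

Let $P_N$ be the kernel of Algorithm~\ref{alg:pool}. When $N=0$ and $\eta=0$ it is the exchange algorithm. When $N$ is large, the acceptance ratio is close to the ideal one. Deleting a point according to the \emph{discarded} parameter $\theta^-$ is what prevents bias.

\begin{lemma}
\label{lem:exact}
For every $N$ and $g$, the kernel $P_N$ is reversible with respect to $\pi\otimes G^{N}$.
\end{lemma}

\subsubsection{Theoretical guarantees for the pooled exchange algorithm}

Successive acceptance ratios share almost all of their auxiliary variables, so their errors persist for many iterations. The cost of this persistence does not vanish as $N$ grows. It is measured by
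\begin{equation}
\label{eq:V}
V(f)=\sup_{b\ {\rm bounded}}\frac{\Cov_\pi(f,F_\theta b)^2}{\int\Var_{F_\theta}(b)\,\xi(\dd\theta)},
\end{equation}
where $\xi=\pi h$ is the law of the proposed point at stationarity, and $0/0=0$.

\begin{thm}
\label{thm:pool}
Let $0<\eta\leq1/2$, and assume that
\begin{itemize}
\item {\bf (H1)} $P$ and $R$ have spectral gaps at least $\gamma\in(0,1]$ and $\gamma_R\in(0,1]$ respectively;
\item {\bf (H2)} $\dd F_\theta/\dd G\leq B$ for all $\theta\in\Theta$.
\end{itemize}
Then $P_N$ has spectral gap at least $\eta\gamma_R/(N+6B/\gamma)$. If $\tau:=B/\sqrt{N\eta\gamma\gamma_R}\leq1/100$, then for every $f\in L^2(\pi)$,
$$\var(f,P_N)+\Var_\pi(f)\leq\frac{(1+11\tau)^2}{1-\eta}\Bigl[\var(f,P)+\Var_\pi(f)+2V(f)\Bigr].$$
\end{thm}

So for a small $\eta$ and a large pool, the intractable constant adds at most about $2V(f)$ to the variance of the ideal chain.

\subsection{Connection with auxiliary variable methods}

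The function $g$ plays the part of the auxiliary density of M{\o}ller \textit{et al.}~\cite{Moller}, and $\hat Z$ is the importance sampling estimate of Geyer and Thompson~\cite{GT}. Hiding one distinguished point among others, and then resampling its label, is a device from particle MCMC~\cite{ADH}. It also underlies~\cite{MHAAR}, where the other points are drawn afresh at each iteration. What is new in Algorithm~\ref{alg:pool} is that the points are kept, while remaining independent of $\theta$ at stationarity.

\section{Gibbs random fields}
\label{sec:gibbs}

Now let $q_\theta(y)=\exp(\theta^Ts(y))$, with an arbitrary finite base measure $\mu$. We assume the following.

\medskip
\noindent{\bf (A1)} $\|s\|\leq\mathcal{S}$, and $\Theta$ is a convex set on which $\|\theta\|\leq T$.

\noindent{\bf (A2)} The prior density is log-concave.
\medskip

\noindent Put $L=\max(2,\mathcal{S}T)$. For Ising models and exponential random graph models with $T$ fixed, $L$ is polynomial in the number of nodes. The bounds of~\cite{AFEB} for the noisy exchange algorithm also assume a bounded $\Theta$, and involve powers of $\exp(\mathcal{S}T)$.

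Our algorithms know $p$, $\mathcal{S}$ and the observed statistic. They do not know $\mu$, and they see a simulation only through its statistic. We therefore identify an auxiliary variable with its statistic and rescale, so that from now on
$$q_\theta(x)=e^{\theta^Tx},\qquad\|x\|\leq1,\qquad\|\theta\|\leq L.$$
The function $p_y$ is log-concave. Treating $\mu$ as an unknown parameter follows Kong \textit{et al.}~\cite{Kong}.

\subsection{Simulations are as informative as posterior draws}

\begin{lemma}
\label{lem:key}
Under {\bf (A1)} and {\bf (A2)}, for every bounded function $b$,
$$\Var_\pi(F_\theta b)\leq\int\Var_{F_\theta}(b)\,\pi(\dd\theta).$$
\end{lemma}

To interpret this, replace $\mu$ by $e^{tb}\mu$. The left side is the Fisher information about $t$ in one posterior draw. The right side is the information in one simulation, made at a parameter drawn from the posterior.

The lemma follows quickly from Pr\'ekopa's theorem~\cite{Prekopa}, which states that a marginal of a log-concave function is log-concave. It can also be seen as a case of the Brascamp-Lieb inequality~\cite{BL}. Related results on two-component Gibbs samplers are due to Diaconis \textit{et al.}~\cite{DKS} and Gu \textit{et al.}~\cite{GST}.

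\begin{cor}
\label{cor:V}
Under {\bf (A1)} and {\bf (A2)}, if $P$ has spectral gap at least $\gamma$, then $V(f)\leq\Var_\pi(f)/\gamma$.
\end{cor}

The ideal chain satisfies $\var(f,P)+\Var_\pi(f)\leq2\Var_\pi(f)/\gamma$. Thus, for any proposal, a large pool loses at most a factor of about $2$ against this bound.

\subsection{A pilot run}
\label{sec:pilot}

Let $t_1,\dots,t_K$ be a maximal subset of $\Theta$ with mutual distances at least $1$, so that $K\leq(2L+1)^d$. Every $\theta\in\Theta$ is within distance less than $1$ of some $t_k$. Call $t_k$ and $t_l$ neighbours if $\|t_k-t_l\|\leq2$. The resulting graph is connected, because $\Theta$ is. Write $F_k=F_{t_k}$ and $Z_k=Z(t_k)$, and normalise $\mu$ so that $Z_1=1$.

The pilot makes $\ell$ simulations at each $t_k$. For each edge of a spanning tree, it estimates $Z_l/Z_k=F_k(e^{(t_l-t_k)^Tx})$ by a sample mean. Multiplying along the tree gives estimates $\hat Z_k$, with $\hat Z_1=1$. Let $\tilde H$ be the empirical distribution of all $K\ell$ simulations, and define
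$$g(x)=\frac1K\sum_{k=1}^K\frac{e^{t_k^Tx}}{\hat Z_k},\qquad\tilde\mu=\tilde H/g.$$
Let $\tilde Z$, $\tilde F_\theta$ and $\tilde\pi\propto p_y/\tilde Z$ be the normalising constant, the model and the posterior with base measure $\tilde\mu$. All three are known to the algorithm. Put $a=Z/\tilde Z$, so that $\tilde\pi\propto a\pi$.

\begin{lemma}
\label{lem:pilot}
There are constants $C_0,C_1$, depending only on $d$, with the following property. If $\ell\geq L^{C_1}$ then, with probability at least $1-1/\ell$,
\begin{equation}
\label{eq:pilot1}
\max_k|\hat Z_k/Z_k-1|+\sup_\Theta\bigl(|a-1|+\|\nabla a\|\bigr)\leq(L\log\ell)^{C_0}\ell^{-1/2},
\end{equation}
and, simultaneously for all $1$-Lipschitz functions $b$ on the unit ball with $|b|\leq1$,
\begin{equation}
\label{eq:pilot2}
|(g\mu-\tilde H)b|\leq(L\log\ell)^{C_0}\ell^{-1/(2d+2)}.
\end{equation}
\end{lemma}

\subsection{Pooled exchange algorithm for Gibbs random fields}

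We use this $g$ and the independence proposal $h=\tilde\pi$. For $R(x,\cdot)$, we draw $k$ with probability proportional to $e^{t_k^Tx}/\hat Z_k$ and then simulate from $F_k$. This kernel is $G$-reversible, being the $x$-marginal of a two-component Gibbs sampler. By Lemma~\ref{lem:exact}, the pooled chain is exact whatever the pilot returns.

\begin{thm}
\label{thm:three}
Assume {\bf (A1)} and {\bf (A2)}, and let $\eps\in(0,1)$. There are absolute constants $c,C>0$, and a constant $C_d$ depending only on $d$, such that the following holds. Take $\ell\geq(L/\eps)^{C_d}$, $\eta=c\eps$ and $N\geq C(2L+1)^{4d}\eps^{-3}$. Then, with probability at least $1-\eps$ over the pilot,
$$\var(f,P_N)\leq(3+\eps)\Var_\pi(f)\qquad\text{for all }f\in L^2(\pi).$$
\end{thm}

\subsection{Independent draws}

If we allow a small error in total variation, we can lower the constant to $1$ and make the draws independent. The idea is to estimate the posterior masses of many small cells. By Lemma~\ref{lem:key}, this estimate is essentially no noisier than the cell counts of an independent posterior sample. We can therefore add noise until it has the law of those counts. Passing through a nearly Gaussian sufficient statistic is an idea of Le Cam; see Axelrod \textit{et al.}~\cite{Axelrod} for its use in generating samples.

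In this subsection the simulations are spread according to $\xi=\tilde\pi+(\eps/K)\sum_k\delta_{t_k}$, a measure of mass $1+\eps$. Put $\tilde w_\theta(x)=e^{\theta^Tx}/(\tilde Z(\theta)g(x))$, so that $\tilde F_\theta=\tilde w_\theta\tilde H$. For $f\in L^2(\tilde\pi)$ with $\tilde\pi f=0$, let $b_f$ solve
\begin{equation}
\label{eq:infl}
\int\tilde w_\theta(x)\bigl(b_f(x)-\tilde F_\theta b_f\bigr)\,\xi(\dd\theta)=\int\tilde w_\theta(x)f(\theta)\,\tilde\pi(\dd\theta)\qquad\text{for all }\|x\|\leq1,
\end{equation}
with $\tilde F_1b_f=0$. This reduces to a finite linear system on the support of $\tilde H$.

\begin{algorithm}[h]
\caption{Independent draws}
\label{alg:iid}
\begin{algorithmic}
\State Put $n'=(1+\eps)n$ and $m=\lceil(1+3\eps)n'\rceil$. Run the pilot with $\ell=\lceil\eps n/K\rceil$.
\State Partition $\Theta$ into cells $A_0,\dots,A_J$, as specified in the proof, and put $\tilde p_j=\tilde\pi(A_j)$.
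\State Put $f_j=(\mathbf{1}_{A_j}-\tilde p_j)/\sqrt{\tilde p_j}$, $\mathbf{b}=(b_{f_0},\dots,b_{f_J})$ and $\Sigma=(1+\eps)\int\Cov_{\tilde F_\theta}(\mathbf{b})\,\xi(\dd\theta)$.
\For {$i=1$ to $m$}
\State Draw $\theta_i\sim\xi/(1+\eps)$ and $x_i\sim F_{\theta_i}$. Put $\phi_i=(1+\eps)(\mathbf{b}(x_i)-\tilde F_{\theta_i}\mathbf{b})$.
\EndFor
\State Draw $X\sim\mathcal{N}\bigl(-\sqrt{n'}\,m^{-1}\sum_i\phi_i,\ I-(n'/m)\Sigma\bigr)$.
\State Let $N_j$ be the nearest integer to $n'\tilde p_j+\sqrt{n'\tilde p_j}\,X_j$.
\State Draw $N_j$ points from $\tilde\pi(\cdot|A_j)$ for each $j$, shuffle them all, and return the first $n$.
\State (If a count is negative or there are fewer than $n$ points, return anything.)
\end{algorithmic}
\end{algorithm}

\begin{thm}
\label{thm:one}
Assume {\bf (A1)} and {\bf (A2)}, and let $\eps\in(0,1)$. There is a constant $C_d$, depending only on $d$, such that for all $n\geq(L/\eps)^{C_d}$, Algorithm~\ref{alg:iid} run with $\eps/7$ in place of $\eps$ uses at most $(1+\eps)n$ simulations, and the joint law of its $n$ outputs is within $\eps$ of $\pi^{\otimes n}$ in total variation.
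\end{thm}

\begin{rmk}
The simulations are made in two batches, and each batch can be run in parallel. Any procedure designed for independent posterior draws can be applied to the output, and its error probabilities change by at most $\eps$.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:one} extends to a prior $\mathcal{N}(0,\sigma^2I)$ on $\mathbb{R}^d$. In the original scale, the likelihood is within a factor $e^{2\mathcal{S}\|\theta\|}$ of its value at $0$. So the posterior has mass at most $\eps/n$ outside a ball whose radius is polynomial in $\sigma$, $\mathcal{S}$, $d$ and $\log(n/\eps)$, and we may restrict the prior to that ball.
\end{rmk}

\section{Lower bounds}
\label{sec:lower}

\subsection{Independent spins}

Take an even number $M$ of spins $y_i\in\{-1,1\}$, with $s(y)=\sum_iy_i$ and observed statistic $0$. Let the base measure give weight $e^{ts(y)}$ to $y$, where $t\in[-1,1]$ is unknown to the algorithm. For a symmetric prior on $[-1,1]$, the posterior $\pi_t$ is proportional to the prior times $\cosh(\theta+t)^{-M}$. Put $f(\theta)=-M\tanh\theta$ and $\mathcal{I}=\Var_{\pi_0}(f)$.

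We allow any sequence of algorithms, indexed by $n$, that choose their simulations adaptively and may stop at a random time. Let $c_n$ be the expected number of simulations when $t=0$.

\begin{thm}
\label{thm:lower}
\begin{enumerate}
\item If the output is within $o(1)$ of $\pi_t^{\otimes n}$ in total variation, uniformly in $t$, then $\liminf c_n/n\geq\mathcal{I}/M$.
\item Suppose that $c_n\leq n$ and that the output is an estimate $\hat f_n$. If $\sqrt n(\hat f_n-\pi_tf)$ converges in law to $\mathcal{N}(0,\sigma^2)$, both for $t=0$ and along $t=n^{-1/2}$, then $\sigma^2\geq(\mathcal{I}/M)\Var_{\pi_0}(f)$.
\item For the uniform prior, $\mathcal{I}/M\to1$ as $M\to\infty$.
\end{enumerate}
\end{thm}

So no constant below $1$ is possible in Theorem~\ref{thm:one}, and Theorem~\ref{thm:three} is optimal within a factor $3$.

\begin{rmk}
Assumption {\bf (A2)} cannot be dropped. For the prior with equal masses at $\pm1$, we have $\mathcal{I}/M=M\tanh^2(1)$, so the price of a draw grows with the size of the model.
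\end{rmk}

\subsection{Exchange algorithm}

\begin{thm}
\label{thm:exchange}
Take $d$ independent copies of the spin model with $t=0$, each with its own parameter, and the uniform prior on $[-1,1]^d$. There is an absolute constant $c>0$ such that, for every $M$ and every proposal $h$, the exchange algorithm satisfies
$$\var(\theta_i,P_0)\geq(cd-1)\Var_\pi(\theta_i)$$
for some coordinate $i$. Here $P_0$ is its kernel.
\end{thm}

The pooled chain uses the same number of simulations per iteration, and replaces $cd-1$ by $3+\eps$.

\section{Conclusion}

For Gibbs random fields with log-concave priors, one simulation from the model buys one independent posterior draw in the long run, and no universal rate is better. An exact Markov chain comes within a factor $3$ of this rate. In this regime, accepting a bias can improve the worst-case variance per simulation by no more than that factor.

The results have three limitations. They assume exact simulation from the model, as the exchange algorithm does. They count only simulations, whereas an iteration of the pooled chain also evaluates $O(N)$ weights, and Algorithm~\ref{alg:iid} computes integrals over $\Theta$. Finally, the pilot and the pool grow exponentially with $d$, so the guarantees are aimed at large models with few parameters. We have not attempted a numerical study, and we do not know whether an exact chain can attain the constant $1$.

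\appendix
\section{Proofs}
\label{sec:proofs}

In the first two proofs, $n=N+1$ and $\Pi=\pi\otimes G^N$. Functions $u(\theta,\bx)$ are symmetric in the pool. We put
$$w_\theta=\frac{\dd F_\theta}{\dd G},\qquad\nu(\theta,\theta')=\pi(\theta)h(\theta'|\theta),\qquad c(\theta,\theta')=\min\bigl(\nu(\theta,\theta'),\nu(\theta',\theta)\bigr).$$
We write $P_N=(1-\eta)P_{\rm ex}+\eta P_{\rm re}$ for the exchange and refreshment moves. The corresponding Dirichlet forms satisfy $\cE_N=(1-\eta)\cE_{\rm ex}+\eta\cE_{\rm re}$.

\bigskip
\noindent{\it Proof of Lemma~\ref{lem:exact}.}
The kernel $P_{\rm re}$ is reversible because $R$ is. For $P_{\rm ex}$, start from $(\theta,\bx)\sim\Pi$ and draw $\theta'$ and $x_0$. Insert $x_0$ into the pool at a uniformly chosen position $j$. This gives a vector $\omega$ of length $n$, with $\omega_{-j}=\bx$. The law of $(\theta,\theta',\omega,j)$ is
$$\Lambda=\nu(\theta,\theta')\,\dd\theta\,\dd\theta'\;G^n(\dd\omega)\;w_{\theta'}(\omega_j)/n.$$
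Put $W_t=n^{-1}\sum_iw_t(\omega_i)$. Then $z=(\theta,\theta',\omega)$ has density $\nu(\theta,\theta')W_{\theta'}$. Given $z$, the index $j$ has probability $w_{\theta'}(\omega_j)/(nW_{\theta'})$.

Now $Z(t)W_t$ is a multiple of $\hat Z(t)$, with a factor that does not depend on $t$. So the acceptance step is the Metropolis kernel $Q$ for the law of $z$ and the involution $\sigma z=(\theta',\theta,\omega)$. The deletion step then draws $j$ from its conditional law given the new $z$. Hence, with $U(z)=\E_\Lambda[u(\theta,\omega_{-j})|z]$, we have
$$\langle u_1,P_{\rm ex}u_2\rangle_\Pi=\langle U_1,QU_2\rangle_\Lambda,$$
which is symmetric in $u_1$ and $u_2$.

For later use, we note that this identity also gives
\begin{equation}
\label{eq:dir}
\cE_{\rm ex}(u)=\|u-U\|_\Lambda^2+\cE_Q(U),\qquad\cE_Q(U)=\frac12\int m(z)\bigl(U(z)-U(\sigma z)\bigr)^2.
\end{equation}
The integral is with respect to $\dd\theta\,\dd\theta'\,G^n(\dd\omega)$, and
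\begin{equation}
\label{eq:m}
m(z)=\min\bigl(\nu(\theta,\theta')W_{\theta'},\nu(\theta',\theta)W_\theta\bigr)\geq c(\theta,\theta')\min(W_\theta,W_{\theta'}).\qquad\square
\end{equation}

\bigskip
\noindent{\it Proof of Theorem~\ref{thm:pool}.}

\smallskip
\noindent{\it Step 1: relaxation in $\theta$.} Let $D(u)=\int\Var_\pi(u(\cdot,\bx))\,G^N(\dd\bx)$. We claim that
\begin{equation}
\label{eq:fast}
D(u)\leq\frac{6B}{\eta\gamma\gamma_R}\,\cE_N(u).
\end{equation}
Write $u(\theta;x)$ for $u$ with first pool point $x$, the other $N-1$ points being drawn from $G$. For independent $x,x'\sim G$, let $\delta(\theta)=\E(u(\theta;x)-u(\theta;x'))^2$. By symmetry and the gap of $R$, we have $\pi\delta\leq2\cE_{\rm re}(u)/\gamma_R$.

In $\cE_{\rm ex}(u)$, keep only the accepted moves that insert at $j$ and delete at $k\neq j$. Such a move has weight
$$m(z)\,\frac{w_{\theta'}(\omega_j)\,w_\theta(\omega_k)}{n^2W_{\theta'}W_\theta}\geq\frac{c(\theta,\theta')}{Bn^2}\,w_{\theta'}(\omega_j)\,w_\theta(\omega_k),$$
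by \eqref{eq:m} and {\bf (H2)}. There are $nN\geq n^2/2$ pairs $(j,k)$. Therefore, with $v\sim F_\theta$ and $v'\sim F_{\theta'}$,
$$\frac12\iint c(\theta,\theta')\,\E\bigl(u(\theta;v)-u(\theta';v')\bigr)^2\leq2B\,\cE_{\rm ex}(u).$$
Pass from $u(\theta;x)$ to $u(\theta';x)$ through $u(\theta;v)$ and $u(\theta';v')$. By {\bf (H2)}, the first and last differences have mean square at most $B\delta(\theta)$ and $B\delta(\theta')$. Using the gap of $P$,
$$\gamma D(u)\leq\frac12\iint c(\theta,\theta')\,\E\bigl(u(\theta;x)-u(\theta';x)\bigr)^2\leq3B\bigl(\pi\delta+2\cE_{\rm ex}(u)\bigr).$$
Since $\eta\leq1/2$, this gives \eqref{eq:fast}.

Next, $\Var_\Pi(u)=D(u)+\Var_{G^N}(\int u\,\dd\pi)$. By the Efron-Stein inequality, the last term is at most $N\pi\delta/2\leq N\cE_N(u)/(\eta\gamma_R)$. This proves the bound on the spectral gap.

\smallskip
\noindent{\it Step 2: an approximate representation of $f$.} Assume that $\pi f=0$ and $V:=V(f)<\infty$. Let $\hat f=(I-P)^{-1}f$ and $E=\langle f,\hat f\rangle=\cE_P(\hat f)$. Note that $\|f\|^2\leq2E$.

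Apply the Riesz representation theorem to the closure, in $L^2(\xi(\dd\theta)F_\theta(\dd x))$, of the functions $b(x)-F_\theta b$. By \eqref{eq:V}, there is a function $\varphi(\theta,x)$ with $\|\varphi\|^2=V$ and $F_\theta\varphi(\theta,\cdot)=0$ such that, for $G$-almost every $x$,
\begin{equation}
\label{eq:riesz}
\int\varphi(\theta,x)w_\theta(x)\,\xi(\dd\theta)=\int f(\theta)w_\theta(x)\,\pi(\dd\theta).
\end{equation}
Under $\Lambda$, define
$$J_1=\frac1n\sum_{i\neq j}\bigl(\varphi(\theta',\omega_j)-\varphi(\theta',\omega_i)\bigr)w_{\theta'}(\omega_i),\qquad J_2=\frac{c(\theta,\theta')}{\nu(\theta,\theta')}\bigl(\hat f(\theta)-\hat f(\theta')\bigr)W_\theta.$$
Averaging over $\theta'$ and the new point $\omega_j$ gives
\begin{equation}
\label{eq:div}
\E_\Lambda[J_1+J_2\,|\,\theta,\bx]=\frac Nnf(\theta)+\zeta,\qquad\zeta=\frac{e(\theta)}n+\frac1n\sum_{i=1}^N\bigl[f(\theta)(w_\theta(x_i)-1)-\psi(\theta,x_i)\bigr],
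\end{equation}
where
$$\psi(\theta,x)=\int\varphi(\theta',x)w_{\theta'}(x)h(\theta'|\theta)\,\dd\theta',\qquad e(\theta)=\int\bigl(\hat f(\theta)-\hat f(\theta')\bigr)\,G(w_\theta w_{\theta'})\,P(\theta,\dd\theta').$$
We have $\pi e=0$ by reversibility. Together with \eqref{eq:riesz}, this shows that $\int\zeta\,\dd\pi=0$ for almost every pool. Given $\theta$, the terms in square brackets are independent and centred. By {\bf (H2)},
$$\|e\|^2\leq2B^2E,\qquad\|f(w-1)\|^2\leq B\|f\|^2,\qquad\|\psi\|^2\leq BV.$$
Put $\kappa=\sqrt{B/n}$, so that $\kappa\leq\tau\leq1$. Then $\|\zeta\|^2\leq2\kappa^4E+2\kappa^2(\|f\|^2+V)\leq6\kappa^2(E+V)$. By \eqref{eq:fast},
\begin{equation}
\label{eq:res}
|\langle\zeta,u\rangle|\leq\|\zeta\|\sqrt{D(u)}\leq6\tau\sqrt{(E+V)\,\cE_N(u)}.
\end{equation}

\smallskip
\noindent{\it Step 3: bounds on the two terms.} Summing over $j$ with weights $w_{\theta'}(\omega_j)$ shows, by antisymmetry, that $\E_\Lambda[J_1|z]=0$. Given $\theta'$, the variable $\varphi(\theta',\omega_j)$ is centred and independent of the pool, and the variables $\varphi(\theta',x_i)w_{\theta'}(x_i)$ are centred and independent. Hence
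$$\|J_1\|^2\leq V\,\frac{N^2+NB}{n^2}+V\,\frac{NB}{n^2}\leq(1+2\kappa^2)V,$$
and $|\E_\Lambda[J_1u]|\leq\sqrt{(1+2\kappa^2)V}\,\|u-U\|_\Lambda$.

The variable $J_2$ is a function of $z$, and its product with the density of $z$ changes sign under $\sigma$. Thus
$$\E_\Lambda[J_2u]=\frac12\int c(\theta,\theta')\bigl(\hat f(\theta)-\hat f(\theta')\bigr)W_\theta W_{\theta'}\bigl(U(z)-U(\sigma z)\bigr).$$
By the Cauchy-Schwarz inequality and \eqref{eq:m},
$$\E_\Lambda[J_2u]^2\leq E\,\cE_Q(U)\,\sup_{\theta,\theta'}\E_{G^n}\max(W_\theta,W_{\theta'})^3.$$
Now $\E_{G^n}(W_t-1)^4\leq B^3/n^3+3B^2/n^2\leq4\kappa^4$, so the supremum is at most $(1+3\kappa)^3$. Combining the two bounds with \eqref{eq:dir}, we obtain
$$|\E_\Lambda[(J_1+J_2)u]|\leq(1+3\tau)^{3/2}\sqrt{(E+V)\,\cE_{\rm ex}(u)}.$$
Finally, $n/N\leq1+\tau^2$ and $\cE_{\rm ex}\leq\cE_N/(1-\eta)$. By \eqref{eq:div} and \eqref{eq:res},
$$|\langle f,u\rangle|\leq(1+\tau^2)\bigl[(1+3\tau)^{3/2}+6\tau\bigr]\sqrt{\frac{(E+V)\,\cE_N(u)}{1-\eta}}.$$
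For $\tau\leq1/100$, the factor before the square root is at most $1+11\tau$. The result follows from \eqref{eq:var}. $\square$

\bigskip
\noindent{\it Proof of Lemma~\ref{lem:key}.}
Put $A(\theta,t)=\log\int e^{\theta^Tx+tb(x)}\mu(\dd x)$. By H\"older's inequality, $A$ is jointly convex. So $p_y(\theta)e^{-A(\theta,t)}\mathbf{1}_\Theta(\theta)$ is jointly log-concave. By Pr\'ekopa's theorem,
$$\Phi(t)=\log\int_\Theta p_y(\theta)e^{-A(\theta,t)}\,\dd\theta$$
is concave. Since $b$ is bounded, we may differentiate under the integral. At $t=0$ we have $\partial_tA=F_\theta b$ and $\partial_t^2A=\Var_{F_\theta}(b)$. Therefore
$$0\geq\Phi''(0)=\Var_\pi(F_\theta b)-\int\Var_{F_\theta}(b)\,\pi(\dd\theta).\qquad\square$$

\bigskip
\noindent{\it Proof of Corollary~\ref{cor:V}.}
Let $\bar\alpha(\theta)$ be the probability that $P$ accepts a proposal from $\theta$. For any set $A$,
$$\gamma\pi(A)(1-\pi(A))\leq\cE_P(\mathbf{1}_A)\leq\int_A\bar\alpha\,\dd\pi.$$
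As $\pi$ has no atoms, this forces $\bar\alpha\geq\gamma$ almost everywhere. By reversibility, $\xi\geq\bar\alpha\pi\geq\gamma\pi$. Now apply the Cauchy-Schwarz inequality and Lemma~\ref{lem:key} in \eqref{eq:V}. $\square$

\bigskip
The remaining upper bounds use two facts, which hold for any base measure on the unit ball. The first is
\begin{equation}
\label{eq:ratio}
\dd F_\theta/\dd F_{\theta'}\leq e^{2\|\theta-\theta'\|}.
\end{equation}
It implies that $|F_kb-F_lb|\leq e^2\Var_{F_l}(b)^{1/2}$ when $t_k$ and $t_l$ are neighbours. Summing along a simple path from $t_1$ to $t_k$ gives the second fact,
\begin{equation}
\label{eq:net}
F_k\bigl[(b-F_1b)^2\bigr]\leq(1+e^4K)\sum_l\Var_{F_l}(b)\leq60K\sum_l\Var_{F_l}(b).
\end{equation}

\bigskip
\noindent{\it Proof of Lemma~\ref{lem:pilot}.}
Call a quantity \emph{small} if it is at most $(L\log\ell)^C\ell^{-1/2}$, with $C$ depending only on $d$. We use Hoeffding's inequality at most $(L\ell)^{C}$ times. So, with probability at least $1-1/\ell$, all the deviations below are small at once.

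Each ratio estimate is an average of $\ell$ variables in $[e^{-2},e^2]$. Each $\hat Z_k$ is a product of at most $K$ such estimates. Hence $\hat Z_k/Z_k-1$ is small.

Let $H=K^{-1}\sum_kF_k=g_0\mu$, where $g_0=K^{-1}\sum_ke^{t_k^Tx}/Z_k$. Then $g_0/g-1$ is uniformly small, and $\tilde H$ is an average of independent point masses with mean $H$. By \eqref{eq:ratio}, $w^0_\theta:=\dd F_\theta/\dd H\leq e^2K$. We have
$$1/a=\tilde H\bigl(w^0_\theta\,g_0/g\bigr),\qquad\nabla(1/a)=\tilde H\bigl((x-F_\theta x)\,w^0_\theta\,g_0/g\bigr).$$
Replacing $g_0/g$ by $1$ makes a small error. The resulting averages have means $1$ and $0$. Their terms are bounded by $CK$ and are $CK$-Lipschitz in $\theta$. Applying Hoeffding's inequality on an $\ell^{-1/2}$-net of $\Theta$ proves \eqref{eq:pilot1}.

For \eqref{eq:pilot2}, partition the unit ball into at most $Cr^{-d}$ cells of diameter at most $r=\ell^{-1/(2d+2)}$. The masses of each cell under $\tilde H$ and $H$ differ by a small amount. So
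$$|(H-\tilde H)b|\leq2r+r^{-d}(L\log\ell)^C\ell^{-1/2},$$
and $r^{-d}\ell^{-1/2}=r$. Finally, $g\mu-H$ has small total variation. $\square$

\bigskip
\noindent{\it Proof of Theorem~\ref{thm:three}.}
Let $\eps'=c\eps$. For $C_d$ large enough, Lemma~\ref{lem:pilot} shows that, with probability at least $1-\eps$, we have $1/2\leq\hat Z_k/Z_k\leq2$ for all $k$ and $\tilde\pi\geq(1-\eps')\pi$.

On this event, $G=\sum_k\lambda_kF_k$ with $\lambda_k\propto Z_k/\hat Z_k$, so that $\lambda_k\geq1/(4K)$. By \eqref{eq:ratio}, {\bf (H2)} holds with $B=30K$. The Dirichlet form of $R$ is $\sum_k\lambda_k\Var_{F_k}(b)$. By \eqref{eq:net}, we may take $\gamma_R=1/(240K^2)$. Also $c(\theta,\theta')\geq(1-\eps')\pi(\theta)\pi(\theta')$, so we may take $\gamma=1-\eps'$.

With $\eta=\eps'$ and $N\geq CK^4\eps^{-3}$, we get $\tau\leq\eps'$. By Theorem~\ref{thm:pool}, Corollary~\ref{cor:V} and \eqref{eq:var},
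$$\var(f,P_N)+\Var_\pi(f)\leq\frac{4(1+11\eps')^2}{(1-\eps')^2}\,\Var_\pi(f).$$
The factor is at most $4+\eps$ when $c$ is small enough. $\square$

\bigskip
\noindent{\it Proof of Theorem~\ref{thm:one}.}
We run the algorithm with a parameter $\eps\leq1/7$. It uses $K\ell+m\leq(1+7\eps)n$ simulations, and we show that its error is at most $2\eps$.

Write $\tilde O(v)$ for a quantity bounded in absolute value by $(L\eps^{-1}\log n)^Cv$, where $C$ depends only on $d$. Put $\delta_1=n^{-1/2}$ and $\delta_2=n^{-1/(2d+2)}$. By taking $C_d$ large, we can make each of the finitely many terms $\tilde O(\delta_2)$ below smaller than any fixed multiple of $\eps$. We condition on a pilot satisfying \eqref{eq:pilot1} and \eqref{eq:pilot2}, at a cost of $1/\ell=\tilde O(\delta_2)$ in total variation. In particular, $a-1$ and $\nabla a$ are uniformly $\tilde O(\delta_1)$.

\smallskip
\noindent{\it Step 1: the cells.} Let $r=(L\eps^{-1}\log n)^{-C_2}$, and partition $\Theta$ into $J_0\leq(CL/r)^d$ sets of diameter at most $r$. Form $A_0$ from all the sets of $\tilde\pi$-mass less than $r/J_0$, together with a fraction $r$ of the mass of every other set. Let $A_1,\dots,A_J$ be what remains of those other sets. Then $r\leq\tilde p_0\leq2r$, and $\tilde p_j\geq r/(2J_0)$ for all $j$.

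Put $p_j=\pi(A_j)$ and $\pi^*=\sum_jp_j\tilde\pi(\cdot|A_j)$. Since $\tilde\pi\propto a\pi$,
$$\chi^2(\pi^*,\pi)=\sum_jp_j\,\frac{\Var_\pi(a|A_j)}{\E_\pi(a|A_j)^2}=r\,\tilde O(1/n).$$
Here we bound the term $j=0$ using $p_0\leq4r$, and the others using the bound on $\nabla a$. The implied constant does not depend on $C_2$. So we can fix $C_2=C_2(d)$ such that $n\chi^2(\pi^*,\pi)\leq\eps^2$. By Pinsker's inequality, $(\pi^*)^{\otimes n}$ is within $\eps$ of $\pi^{\otimes n}$. From now on, $J$ and all the $1/\tilde p_j$ are $\tilde O(1)$. It remains to show that the output is within $\tilde O(\delta_2)$ of $(\pi^*)^{\otimes n}$.

\smallskip
\noindent{\it Step 2: the functions $b_f$.} Consider the functions on the support of $\tilde H$, modulo constants. The form $\int\Cov_{\tilde F_\theta}(b,b')\,\xi(\dd\theta)$ is an inner product on this finite-dimensional space. Let $b_f$ represent the linear functional $b\mapsto\int f\,\tilde F_\theta b\,\dd\tilde\pi$, normalised by $\tilde F_1b_f=0$. Testing against indicators of points gives \eqref{eq:infl} on the support. We have $\xi\geq\tilde\pi$, and Lemma~\ref{lem:key} applies to the base measure $\tilde\mu$. Therefore
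\begin{equation}
\label{eq:energy}
\int\Var_{\tilde F_\theta}(b_f)\,\xi(\dd\theta)\leq\Var_{\tilde\pi}(f).
\end{equation}
As $f\mapsto b_f$ is linear, it follows for any vector $v$ that
$$v^T\Sigma v\leq(1+\eps)\Var_{\tilde\pi}\Bigl(\sum_jv_jf_j\Bigr)\leq(1+\eps)\|v\|^2.$$
Hence $(n'/m)\Sigma\preceq(1-\eps)I$, and the Gaussian draw in the algorithm is well defined.

Now let $f$ be one of the $f_j$, and write $b=b_f$. Since $\xi$ gives mass $\eps/K$ to each $t_k$, the bounds \eqref{eq:energy}, \eqref{eq:net} and \eqref{eq:ratio} show that $\tilde F_\theta b=\tilde O(1)$ uniformly in $\theta$. Equation \eqref{eq:infl} extends $b$ to the whole unit ball by the formula
$$b(x)=\frac{\int\tilde w_\theta(x)f(\theta)\,\tilde\pi(\dd\theta)+\int\tilde w_\theta(x)\tilde F_\theta b\;\xi(\dd\theta)}{\int\tilde w_\theta(x)\,\xi(\dd\theta)}.$$
The denominator is at least $\eps/2$, because $\tilde Z(t_k)\leq2\hat Z_k$. Also $\tilde w_\theta\leq CK$ and $\|\nabla_x\log\tilde w_\theta\|\leq2L$. So both $\tilde w_\theta$ and $b$ have supremum and Lipschitz constant $\tilde O(1)$.

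\smallskip
\noindent{\it Step 3: moments of $\phi_i$.} Put $H'=g\mu$. Then $F_\theta=\tilde w_\theta H'/a(\theta)$, and in particular $H'\tilde w_\theta=a(\theta)$. Since $\tilde H(\tilde w_\theta(b-\tilde F_\theta b))=0$, the bound \eqref{eq:pilot2} gives $H'(\tilde w_\theta(b-\tilde F_\theta b))=\tilde O(\delta_2)$. So the coordinate of $\phi_i$ corresponding to $f$ has mean
\begin{align*}
\int\frac{H'\bigl(\tilde w_\theta(b-\tilde F_\theta b)\bigr)}{a(\theta)}\,\xi(\dd\theta)
&=\int H'\bigl(\tilde w_\theta(b-\tilde F_\theta b)\bigr)\,\xi(\dd\theta)+\tilde O(\delta_1\delta_2)\\
&=\tilde\pi(fa)+\tilde O(\delta_1\delta_2),
\end{align*}
where the second line uses \eqref{eq:infl}. On the other hand, $\tilde\pi f=0$ and $1/a=2-a+\tilde O(\delta_1^2)$, so
$$\pi f=\tilde\pi(f/a)/\tilde\pi(1/a)=-\tilde\pi(fa)+\tilde O(\delta_1^2).$$
Put $\Delta_j=\pi f_j=(p_j-\tilde p_j)/\sqrt{\tilde p_j}$, which is $\tilde O(\delta_1)$. Applying \eqref{eq:pilot2} also to the products of two coordinates, we obtain
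$$\E\phi_i=-\Delta+\tilde O(\delta_1\delta_2),\qquad\Cov(\phi_i)=\Sigma+\tilde O(\delta_2),\qquad\|\phi_i\|=\tilde O(1).$$

\smallskip
\noindent{\it Step 4: the counts.} The vector $X$ is a sum of $m$ independent terms of size $\tilde O(n^{-1/2})$ and an independent Gaussian vector. The latter has covariance at least $\eps I$, so it contains a $\mathcal{N}(0,\eps I)$ summand. For any Borel set $A$, the function $v\mapsto\mathbb{P}(v+\mathcal{N}(0,\eps I)\in A)$ has third directional derivatives bounded by $C\eps^{-3/2}$.

Following Lindeberg, replace the $m$ terms one at a time by Gaussian vectors with the same mean and covariance. By Taylor's formula, this changes $\mathbb{P}(X\in A)$ by $m\,\tilde O(n^{-3/2})$, uniformly in $A$. By Step 3, the resulting Gaussian law has mean $\sqrt{n'}\Delta+\tilde O(\delta_2)$ and covariance $I+\tilde O(\delta_2)$. Its dimension is $\tilde O(1)$. So $X$ is within $\tilde O(\delta_2)$ of $\mathcal{N}(\sqrt{n'}\Delta,I)$ in total variation.

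Under this last law, the $N_j$ are independent rounded $\mathcal{N}(n'p_j,n'\tilde p_j)$ variables. Since $\tilde p_j/p_j=1+\tilde O(\delta_1)$, changing the variances to $n'p_j$ costs $\tilde O(\delta_1)$. We now use a classical bound: the Poisson law with mean $\lambda$ is within $C/\sqrt\lambda$ in total variation of a $\mathcal{N}(\lambda,\lambda)$ variable rounded to the nearest integer. (It is the limiting case of the bound for sums of independent indicators in \cite[Chapter 7]{CGS}.) Hence $(N_j)$ is within $\tilde O(\delta_2)$ of a vector of independent Poisson variables with means $n'p_j$.

For such counts, the shuffled points are independent draws from $\pi^*$, given their number. By Chebyshev's inequality, that number is less than $n$ with probability at most $n'/(\eps n)^2=\tilde O(\delta_2)$. The total error is therefore at most $\eps+\tilde O(\delta_2)\leq2\eps$. $\square$

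\bigskip
\noindent{\it Proof of Theorem~\ref{thm:lower}.}
Let $F^t_\theta$ be the model with base measure indexed by $t$. Since $(\log\cosh)''\leq1$, we have $\KL(F^0_\theta\|F^t_\theta)\leq Mt^2/2$ for every $\theta$. Take $t=n^{-1/2}$. By the chain rule and the data processing inequality, the laws under $0$ and under $t$ of any function of the output have divergence at most $c_nM/(2n)$. Recall also that the divergence is jointly lower semicontinuous under weak convergence.

The function $f$ is the score of $\pi_t$ at $t=0$. So $\pi_0f=0$ and $\sqrt n\,\pi_tf\to\mathcal{I}$.

In the first case, the statistic $n^{-1/2}\sum_{i\leq n}f(\theta_i)$ converges in law to $\mathcal{N}(0,\mathcal{I})$ under $0$, and to $\mathcal{N}(\mathcal{I},\mathcal{I})$ under $t$. These limits have divergence $\mathcal{I}/2$, so $\liminf c_n/n\geq\mathcal{I}/M$.

In the second case, $\sqrt n\hat f_n$ converges to $\mathcal{N}(0,\sigma^2)$ and to $\mathcal{N}(\mathcal{I},\sigma^2)$ respectively. So $\mathcal{I}^2/(2\sigma^2)\leq M/2$, as claimed.

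For the uniform prior, $v=\sqrt M\theta$ has density proportional to $\cosh(v/\sqrt M)^{-M}$ on $|v|\leq\sqrt M$. This function converges to $e^{-v^2/2}$. It is bounded by $e^{-v^2/5}$, because $(\log\cosh)''\geq2/5$ on $[-1,1]$. By dominated convergence, $\mathcal{I}/M=\E[M\tanh^2(v/\sqrt M)]\to1$. $\square$

\bigskip
\noindent{\it Proof of Theorem~\ref{thm:exchange}.}
At stationarity, accepted moves from $\theta$ to $\theta'$ have density
$$\int\min\bigl(\nu(\theta,\theta')\,\dd F_{\theta'},\ \nu(\theta',\theta)\,\dd F_\theta\bigr)\leq\frac{\nu(\theta,\theta')+\nu(\theta',\theta)}2\cdot\frac{Z((\theta+\theta')/2)}{\sqrt{Z(\theta)Z(\theta')}}.$$
The Hessian of $\log Z$ is at least $(2M/5)I$ on $[-1,1]^d$. So the last factor is at most $\exp(-M\|\theta-\theta'\|^2/20)$, and
$$\sum_{i=1}^d\cE_{P_0}(\theta_i)\leq\frac12\sup_{r\geq0}r^2e^{-Mr^2/20}\leq\frac4M.$$
Choose $i$ with $\cE_{P_0}(\theta_i)\leq4/(Md)$. The density of $\sqrt M\theta_i$ is bounded by an absolute constant, so $\Var_\pi(\theta_i)\geq c'/M$ for an absolute $c'>0$. The variational formula in \eqref{eq:var} holds for any reversible chain, with the value $+\infty$ allowed. Taking $u=\theta_i$ in it gives
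$$\var(\theta_i,P_0)+\Var_\pi(\theta_i)\geq\frac{2\Var_\pi(\theta_i)^2}{\cE_{P_0}(\theta_i)}\geq\frac{c'd}2\,\Var_\pi(\theta_i).\qquad\square$$

\end{document}
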